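# Non-solvable torsion-free virtually solvable groups have Hirsch length at least 15

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a torsion-free virtually solvable group of Hirsch length at most 14 is solvable. The bound is sharp, and it answers a question of Hillman. At Hirsch length 15 we construct non-solvable examples that are not virtually abelian, and we show that all virtually polycyclic examples are virtually nilpotent.

## Introduction

A group is *virtually solvable* if it has a solvable subgroup of finite index. Its *Hirsch length* $h$ is the sum of the torsion-free ranks of the derived factors of such a subgroup. The basic torsion-free examples are the Bieberbach groups and, more generally, the fundamental groups of infra-solvmanifolds, for which $h$ is the dimension. These groups need not be solvable.

In this paper we find the least Hirsch length of a torsion-free virtually solvable group that is not solvable. The problem was posed by J. Hillman [12].

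A non-solvable Bieberbach group of dimension 15 appears in the work of H. Hiller, Z. Marciniak, C.-H. Sah and A. Szczepański [10]. W. Plesken [19] computed minimal dimensions of flat manifolds with prescribed holonomy, obtaining 15 for both $A_5$ and $PSL_2(7)$. R. Lutowski and A. Szczepański [18] showed, with computer assistance, that every Bieberbach group of smaller dimension is solvable.

For arbitrary torsion-free virtually solvable groups, Hillman [12] proved the lower bound 10 and restricted the simple factors that can occur below 15. The values $10,\dots,14$ remained open, even for virtually nilpotent groups. He also left aside whether Hirsch length 15 is attained by anything other than Bieberbach groups.

Our starting point is the paper of V. Bovdi, P. Gudivok and V. Rudko [2]. They exclude lattices by the vanishing of cohomology, and they obtain torsion-free crystallographic groups from the kernels in a projective resolution. We use one such kernel as an obstruction. At each prime $p$, some abelian layer of a torsion-free group must share a constituent with the second kernel in a projective resolution of $\mathbb Z_p$. For $A_5$ these kernels have ranks $5,4,6$ at $p=2,3,5$, which accounts for the number 15.

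The reductions of these kernels modulo $p$ are the Frattini modules of W. Gaschütz [8], computed for $A_5$ by M. Fried [7]. Blocks and Brauer trees were applied to Bieberbach groups by Plesken [19] and by G. Hiss and A. Szczepański [14]. The reduction to perfect groups, and the idea of letting the finite quotient permute the weights of an abelian subgroup, come from [12].

We use the following notation. Let $G$ be a finite group and $p$ a prime. Let
$$0\to\Omega_p(G)\to P_1\to P_0\to\mathbb Z_p\to0$$
be the beginning of a minimal projective resolution over $\mathbb Z_pG$, and let $\sigma_p(G)$ be the character of $\Omega_p(G)$. A *constituent* always means an absolutely irreducible constituent in characteristic zero. We write $\chi_d,\chi_d',\dots$ for irreducible characters of degree $d$, and $|G|_p$ for the $p$-part of $|G|$. The profinite completion of a group $X$ is denoted by $\widehat X$. A finite group is *minimal non-solvable* if it is not solvable but all its proper subgroups are.

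## Main Results

**Theorem 1.** *Let $S$ be a torsion-free virtually solvable group that is not solvable. Then $h(S)\ge15$.*

The group $S$ is not assumed to be finitely generated. The bound is attained by the Bieberbach groups mentioned above.

**Corollary 1.** *Every elementary amenable group of cohomological dimension at most 14 is solvable. In particular, every infra-solvmanifold of dimension at most 14 has solvable fundamental group.*

**Theorem 2.** *A non-solvable torsion-free virtually polycyclic group of Hirsch length 15 is virtually nilpotent.*

**Theorem 3.** *There exist finitely generated, torsion-free, virtually solvable groups $S_1,S_2,S_3$, none of them solvable, such that:*

1) *$h(S_1)=15$, and $S_1$ is virtually nilpotent but not virtually abelian;*
2) *$h(S_2)=15$, and $S_2$ is not virtually nilpotent;*
3) *$h(S_3)=16$, and $S_3$ is virtually polycyclic but not virtually nilpotent.*

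Thus neither hypothesis in Theorem 2, polycyclicity or the value 15, can be dropped.

## Preliminary results

We need four known facts about finite groups. Ordinary and modular characters are taken from [4, 15].

**(F1)** (Minkowski.) If $G\le GL_n(\mathbb Q)$ is finite, then $|G|_p\le p^e$, where $e=\sum_{j\ge0}\lfloor n/(p^j(p-1))\rfloor$. In particular, finite subgroups of $GL_3(\mathbb Q)$ are solvable.

**(F2)** A minimal non-solvable finite subgroup of $GL_n(\mathbb Q)$ with $n\le5$ is isomorphic to $A_5$. See [18, Section 3]. Theorem 1 needs only $n=4$, which is contained in [3].

**(F3)** A minimal non-solvable group $G$ is perfect, and all its proper normal subgroups lie in its Frattini subgroup $\Phi$, which is nilpotent. The quotient $G/\Phi$ is a minimal simple group. By Thompson's classification [21], the minimal simple groups with no prime divisor greater than 13 are
$$A_5,\ PSL_2(7),\ PSL_2(8),\ PSL_2(13),\ PSL_2(27),\ Sz(8),\ PSL_3(3).$$

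**(F4)** Every non-solvable primitive permutation group of degree at most 9 is 2-transitive. In degrees $5,6,7$ the minimal non-solvable ones are $A_5$, $PSL_2(5)\cong A_5$ and $PSL_3(2)\cong PSL_2(7)$, respectively. See [6, Appendix B].

**Lemma 1.** *Let $G$ be a finite group and $p$ a prime.*

1) *If a $\mathbb Z_pG$-lattice $M$ has no constituent in common with $\sigma_p(G)$, then $H^2(G,M)=0$.*
2) *If $O$ is a normal $p'$-subgroup of $G$, then $\sigma_p(G)=\sigma_p(G/O)$.*
3) *If $G$ is perfect, then the trivial character is not a constituent of $\sigma_p(G)$.*
4) *The class in $H^2(G,\Omega_p(G))$ represented by the identity map has non-zero restriction to every subgroup of order $p$.*

*Proof.* 1) The group $H^2(G,M)$ is a quotient of $\operatorname{Hom}_{\mathbb Z_pG}(\Omega_p(G),M)$, which is zero.

2) Projective $\mathbb Z_p[G/O]$-modules are projective over $\mathbb Z_pG$.

3) The trivial character occurs once in $P_0$ and $\dim H^1(G,\mathbb F_p)=0$ times in $P_1$. Now use $\sigma_p(G)=1-P_0+P_1$.

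4) If the restriction to a subgroup $P$ of order $p$ vanished, then $\Omega_p(G)$ would be a direct summand of $P_1$ over $\mathbb Z_pP$. Then $\mathbb Z_p$ would have finite projective dimension over $\mathbb Z_pP$, which is false. ∎

**Lemma 2.** *The characters of $P_0$, $P_1$ and $\Omega_p(G)$ are as follows. Each irreducible character is written as its degree.*

| $G$ | $p$ | $P_0$ | $P_1$ | $\sigma_p(G)$ |
|---|---|---|---|---|
| $A_5$ | 2 | $1+3+3'+5$ | $(3+5)+(3'+5)$ | $5$ |
| $A_5$ | 3 | $1+5$ | $5+4$ | $4$ |
| $A_5$ | 5 | $1+4$ | $4+3+3'$ | $3+3'$ |
| $PSL_2(7)$ | 3 | $1+8$ | $8+7$ | $7$ |
| $PSL_2(7)$ | 7 | $1+6$ | $6+8$ | $8$ |
| $PSL_2(8)$ | 3 | $1+8$ | $8+7+7'+7''+7'''$ | $7+7'+7''+7'''$ |
| $PSL_2(8)$ | 7 | $1+9+9'+9''$ | $9+9'+9''+8$ | $8$ |
| $PSL_2(13)$ | 7 | $1+13$ | $13+12+12'+12''$ | $12+12'+12''$ |
| $PSL_3(3)$ | 13 | $1+12$ | $12+27$ | $27$ |

*Proof.* In every row but the first, the Sylow $p$-subgroup is cyclic and the Brauer tree of the principal block is a path starting at the trivial character. The modules $P_0$ and $P_1$ belong to its first two edges [9].

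For the first row, the principal 2-block of $A_5\cong SL_2(4)$ has three simple modules over $\mathbb F_4$, of dimensions $1,2,2$. Their first cohomology groups have dimensions $0,1,1$. So, after extension of scalars, $P_1$ is the sum of the projective covers of the two modules of dimension 2. The characters are read off from the decomposition matrix. ∎

**Lemma 3.** *Let $G$ be a finite perfect group and $\Phi$ a nilpotent normal subgroup. Suppose that $p$ divides $|\Phi|$ and that $G/\Phi$ has cyclic Sylow $p$-subgroups. Then some chief factor of $G$ inside the Sylow $p$-subgroup $\Phi_p$ of $\Phi$ is a non-trivial simple $\mathbb F_p[G/\Phi]$-module.*

*Proof.* The group $\Phi$ centralizes every chief factor. If $G$ centralizes all those inside $\Phi_p$, then $G/C_G(\Phi_p)$ is a perfect $p$-group, so $\Phi_p$ is central. A Sylow $p$-subgroup $P$ of $G$ is then abelian. Transfer gives $P\cap Z(G)\cap G'=1$, contrary to $\Phi_p\ne1$. ∎

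We now turn to infinite groups. In Lemmas 4–6, $S$ is a torsion-free virtually solvable group of finite Hirsch length.

**Lemma 4.** *There are normal subgroups $1=N_0<N_1<\dots<N_k=N$ of $S$ such that:*

1) *each $D_i=N_i/N_{i-1}$ is torsion-free abelian of finite rank and is centralized by $N$, and $V_i=\mathbb Q\otimes D_i$ is an irreducible $\mathbb QS$-module;*
2) *$E=S/N$ is finitely generated and virtually abelian, and it acts faithfully on $V=V_1\oplus\dots\oplus V_k$.*

*Proof.* By theorems of Mal'cev and Čarin [16, Section 5.2], $S$ has a nilpotent normal subgroup $N$ with $S/N$ finitely generated and virtually abelian. Take $N$ maximal. The upper central factors of $N$ are torsion-free, so refining the upper central series gives 1).

Let $K$ be the kernel of the action of $S$ on $V$, so that $N\le Z_k(K)$. Intersect $K$ with the preimage of an abelian normal subgroup of finite index in $E$. The result is a nilpotent normal subgroup containing $N$, hence equal to $N$. So $K/Z_k(K)$ is finite. By Baer's theorem $\gamma_{k+1}(K)$ is finite, and therefore trivial. Thus $K$ is nilpotent and $K=N$. ∎

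The next lemma is an instance of Serre's theory of good groups [20, I.2.6]; compare [17]. A group $X$ is *good* if $H^*(\widehat X,M)\to H^*(X,M)$ is an isomorphism for all finite modules $M$.

**Lemma 5.** *The group $\widehat S$ is torsion-free. The closures $\overline{N_i}$ of the images of the $N_i$ satisfy $\overline{N_i}/\overline{N_{i-1}}=\widehat{D_i}$ and $\widehat S/\overline N=\widehat E$.*

*Proof.* Let $D$ be torsion-free abelian of finite rank. Both $H^*(D,\mathbb F_p)$ and $H^*(\widehat D,\mathbb F_p)$ are the exterior algebra on the finite space $\operatorname{Hom}(D,\mathbb F_p)$. The same holds for subgroups of finite index in $D$. Hence $D$ is good, and its cohomology groups with finite coefficients are finite.

Suppose that $D$ is normal in $X$ and that $Y=X/D$ is good. For each $n\ge1$, the class of $X/nD$ in $H^2(Y,D/nD)$ comes from a finite quotient of $Y$. So $X/nD$ has a subgroup of finite index meeting $D/nD$ trivially. It follows that
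$$1\to\widehat D\to\widehat X\to\widehat Y\to1$$
is exact. Comparing the Hochschild–Serre spectral sequences shows that $X$ is good.

Start from the good group $E$ and descend the series. This gives the second assertion and shows that $S$ is good. A torsion-free solvable group of finite Hirsch length has finite cohomological dimension [1, Theorem 7.10], and by Serre's theorem on finite extensions so does $S$. Hence $\widehat S$ has finite cohomological dimension, and is torsion-free. ∎

Fix a prime $p$. Let $M_i=\varprojlim D_i/p^nD_i$ be the pro-$p$ part of $\widehat{D_i}$. It is a free $\mathbb Z_p$-module of finite rank on which $\widehat E$ acts continuously. The map $\mathbb Z_p\otimes D_i\to M_i$ is onto. Therefore
$$V_{i,p}=\mathbb Q_p\otimes_{\mathbb Z_p}M_i$$
is a quotient of the $E$-module $\mathbb Q_p\otimes V_i$.

**Lemma 6.** *Let $B$ be a closed subgroup of $\widehat E$, and let $O$ be an open normal pro-$p'$ subgroup of $B$. Suppose that $p$ divides the order of $G=B/O$. Then, for some $i$, the $\mathbb Q_pG$-module $V_{i,p}^O$ has a constituent in common with $\sigma_p(G)$.*

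*Proof.* Suppose not. By Lemma 1, $H^2(G,M_i^O)=0$ for all $i$. By descending induction we construct closed subgroups $B_i\le\widehat S/\overline{N_i}$ that map onto $B$ with pro-$p'$ kernel. Put $B_k=B$.

Given $B_i$, let $O_i$ be the preimage of $O$ in $B_i$. It is a pro-$p'$ group. Take the preimage of $B_i$ in $\widehat S/\overline{N_{i-1}}$ and factor out the pro-$p'$ part of $\widehat{D_i}$. This gives an extension
$$1\to M_i\to Y\to B_i\to1.$$

By the Schur–Zassenhaus theorem, $O_i$ lifts to a subgroup $O'$ of $Y$, unique up to conjugation by $M_i$. Hence $Y=M_iN_Y(O')$, and $N_Y(O')/O'$ is an extension with kernel $M_i^O$ and quotient $G$. This extension splits. The preimage in $\widehat S/\overline{N_{i-1}}$ of a complement is the required $B_{i-1}$.

Finally, $B_0\le\widehat S$ has a normal pro-$p'$ subgroup with quotient $G$. Its Sylow $p$-subgroups are finite and non-trivial, contrary to Lemma 5. ∎

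**Corollary 2.** *If $E$ is finite and $p$ divides $|E|$, then $V$ has a constituent in common with $\sigma_p(E)$.*

*Proof.* Take $B=E$ and $O=1$. ∎

When $E$ is infinite, we fix further notation. Choose a free abelian normal subgroup $\Lambda_0$ of finite index in $E$, and put
$$C=C_E(\Lambda_0),\qquad G=E/C.$$
By Schur's theorem, the torsion elements of $C$ form a finite normal subgroup $W$, and $\Lambda=C/W$ is free abelian. The finite group $G$ acts faithfully on $\Lambda_{\mathbb Q}=\mathbb Q\otimes\Lambda=\mathbb Q\otimes\Lambda_0$. With $a=\operatorname{rank}\Lambda$ and $b=\dim V$, we have $h(S)=a+b$.

**Lemma 7.** *Let $S_0$ have the least possible Hirsch length among non-solvable torsion-free virtually solvable groups. Then $S_0$ contains a perfect subgroup $S$ of the same Hirsch length, with a series as in Lemma 4, such that one of the following holds:*

(a) *$E$ is finite and minimal non-solvable;*

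(b) *$E$ is infinite, $C$ is solvable, and $G$ is minimal non-solvable.*

*Proof.* Apply Lemma 4 to $S_0$. Every non-solvable subgroup of $S_0$ has the same Hirsch length as $S_0$. So its image in $E$ has finite index, and its intersections with the $N_i$ give a series with the same rational factors $V_i$. These factors remain semisimple, and a refinement of the series again satisfies Lemma 4.

If $E$ is finite, it is not solvable, and we pass to the preimage of a minimal non-solvable subgroup of $E$.

If $E$ is infinite, the preimage of $C$ in $S_0$ maps onto $\Lambda$. Its commutator subgroup therefore has smaller Hirsch length, and is solvable. So $C$ is solvable and $G$ is not. We pass to the preimage of a minimal non-solvable subgroup of $G$.

The solvable quotients of a virtually solvable group have bounded derived length, so its derived series terminates. In either case let $S$ be the last term. It is perfect and maps onto the chosen finite group. ∎

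From now until the end of the proof of Theorem 2, $S$ is a group as in Lemma 7.

**Lemma 8.** *In case* (a), *$h(S)\ge15$.*

*Proof.* Write $G=E$, let $\Phi$ be its Frattini subgroup, and put $\overline G=G/\Phi$. Suppose that $\dim V=h(S)\le14$. By (F1), no prime greater than 13 divides $|G|$, and
$$|G|_5\le5^3,\qquad |G|_7\le7^2,\qquad |G|_{13}\le13.$$
So $\overline G$ is one of the seven groups in (F3).

Put $p=5$ if $\overline G=A_5$, put $p=13$ if $\overline G=PSL_3(3)$, and put $p=7$ otherwise. Then $|\overline G|_p=p$. A non-trivial simple $\mathbb F_p\overline G$-module has dimension at least 2, and at least 3 when $\overline G=A_5$. Lemma 3 and the bounds above show that $p$ does not divide $|\Phi|$.

By Corollary 2 and Lemma 1, $V$ has an irreducible summand $U$ on which $\Phi$ acts trivially and which shares a non-trivial constituent with $\sigma_p(\overline G)$. This excludes four groups.

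- For $PSL_2(13)$, the three characters of degree 12 are Galois conjugate, so $\dim U\ge36$.
- For $PSL_3(3)$, we get $\dim U\ge27$.
- The groups $PSL_2(27)$ and $Sz(8)$ have no non-trivial rational representation of degree less than 26.

So either $\overline G=A_5$ and $\dim U\ge6$, or $\overline G$ is $PSL_2(7)$ or $PSL_2(8)$ and $\dim U\ge8$.

We shall use the following observation twice.

$(*)$ *If $\Phi\ne1$ acts trivially on a summand of $V$, then $G$ acts faithfully on a complementary summand.*

Indeed, the kernel of the action on the complement is a normal subgroup meeting $\Phi$ trivially, so it is trivial by (F3).

Write $V=U\oplus U'$. We claim that 3 does not divide $|\Phi|$. Otherwise $G$ embeds in $GL(U')$ by $(*)$, and Lemma 3 applies with $p=3$.

Suppose first that $\overline G$ is $PSL_2(7)$ or $PSL_2(8)$. Then $\dim U'\le6$, so $|G|_3\le3^4$. But an element of order 7 acts non-trivially on the chief factor given by Lemma 3. That factor therefore has order at least $3^6$, a contradiction.

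Suppose next that $\overline G=A_5$. Then $\dim U'\le8$, so $|\Phi|_3\le3^4$. An element of order 5 acts non-trivially on the chief factor, which thus has order at least $3^4$. Hence $\Phi_3$ is itself this non-central chief factor. The non-trivial characters of $\Phi_3$ occurring in $U'$ form at most four complex conjugate pairs. The perfect group $G$ must fix every pair, and then every character. Since $\Phi_3$ acts faithfully on $U'$, it is central. This contradiction proves the claim.

Now Corollary 2 shows that $V$ shares a constituent with $\sigma_3(\overline G)$. For $PSL_2(7)$ and $PSL_2(8)$ this constituent has degree 7, so $\dim V\ge8+7$, a contradiction.

For $A_5$, the module $V$ contains $\chi_3+\chi_3'+\chi_4$, with a complement of dimension at most 4. By $(*)$ and (F2), $\Phi=1$. Corollary 2 with $p=2$ then shows that $V$ also contains $\chi_5$. So $\dim V\ge6+4+5$, the final contradiction. ∎

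We turn to case (b). By Clifford's theorem, $\overline{\mathbb Q}\otimes V$ is a direct sum of weight spaces for $\Lambda_0$, where the *weights* are homomorphisms $\Lambda_0\to\overline{\mathbb Q}^{\times}$. Replacing $\Lambda_0$ by a power of itself, we may assume that every weight of finite order is trivial.

Let $\mathcal W$ be the set of non-trivial weights, and put $m=|\mathcal W|\le b$. Let $V_0$ be the subspace of $V$ fixed by $\Lambda_0$. The group $E$ acts on $V_0$ through a finite perfect quotient. Each $V_i$ either lies in $V_0$ or has only non-trivial weights.

The groups $G$ and $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ act on $\mathcal W$, and their actions commute. If the stabilizers of a $G$-orbit are self-normalizing, then a Galois automorphism preserving that orbit fixes it pointwise. This applies to the orbits of lengths $5,6,10$ of $A_5$, with stabilizers $A_4$, $D_{10}$ and $\mathrm{Sym}_3$, where $D_{10}$ is dihedral of order 10. It also applies to every primitive orbit of $G$.

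**Lemma 9.** *In case* (b), *$G$ acts faithfully on $\mathcal W$, and all orbits have length at least 5. Every constituent of $\Lambda_{\mathbb Q}$ is a non-trivial constituent of the permutation module $\mathbb Q[\mathcal W]$. Moreover $a\ge4$, and if $m\le9$ then $G$ is primitive on $\mathcal W$.*

*Proof.* Since $E/W$ is perfect, $\Lambda_{\mathbb Q}$ has no trivial constituent. So a weight fixed by $G$ has finite order, and is trivial. A perfect group has no non-trivial action on at most four points. This gives the bound on the orbit lengths, and it gives primitivity when $m\le9$.

Since $E$ is faithful on $V$, the equivariant map $\Lambda_0\to(\overline{\mathbb Q}^{\times})^{\mathcal W}$ is injective. Tensoring with $\mathbb Q$ embeds $\Lambda_{\mathbb Q}$ in a direct sum of copies of $\mathbb Q[\mathcal W]$. As $G$ is faithful on $\Lambda_{\mathbb Q}$, it is faithful on $\mathcal W$, and $a\ge4$ by (F1). ∎

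**Lemma 10.** *In case* (b), *let $p$ divide $|G|$. Suppose that $W$ is a $p'$-group and that $\Lambda_{\mathbb Q}$ has no constituent in common with $\sigma_p(G)$. Then:*

1) *$\widehat E$ has a closed normal pro-$p'$ subgroup $O\ge W$ with $\widehat E/O\cong(\mathbb Z_p\otimes\Lambda)\rtimes G$;*
2) *for some $i$, the $G$-module $V_{i,p}^O$ has a constituent in common with $\sigma_p(G)$;*
3) *if $V_i\not\subset V_0$, then over $\overline{\mathbb Q}_p$ this module is a direct sum of modules $\operatorname{Ind}_H^G\theta$, at most one for each orbit in $\mathcal W$. Here $H$ is the stabilizer of a weight in the orbit, and $\dim\theta$ is at most the multiplicity of that weight.*

*Proof.* Let $O$ be the kernel of $\widehat C\to\mathbb Z_p\otimes\Lambda$. It is a pro-$p'$ group. The extension $\widehat E/O$ splits by Lemma 1, which gives 1). For 2), apply Lemma 6 to the preimage $B$ of the complement $G$.

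Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Over $\overline{\mathbb Q}_p$, the module $V_{i,p}$ is a quotient of $\overline{\mathbb Q}_p\otimes V_i$. So it is a direct sum of weight spaces, each no larger than the corresponding one for $V_i$. The group $E$ permutes these spaces through $G$, and by continuity so does $\widehat E$. In particular $O$ preserves each of them. Taking $O$-invariants gives 3). ∎

**Lemma 11.** *In case* (b), *the following conditions cannot all hold: $G\cong A_5$; every orbit in $\mathcal W$ has length 5; $\dim V_0\le5$; and $\dim V/V_0\le10$.*

*Proof.* Assume they hold. By Lemma 9, $\Lambda_{\mathbb Q}$ is a multiple of $\chi_4$. We first show that $W$ is a $5'$-group.

A Galois orbit in $\mathcal W$ meets each $G$-orbit at most once. The sum of its weight spaces is defined over $\mathbb Q$ and has five independent translates under $E$, so its dimension is at most 2. The group $W$ preserves this subspace. By (F1), it acts there through a $5'$-group.

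If the image of $E$ in $GL(V_0)$ is non-trivial, then it is an extension of the solvable image of $C$ by the quotient $A_5$. Its order is not divisible by 25, by (F1). So the image of $W$ in $GL(V_0)$ is also a $5'$-group. Since $W$ is faithful on $V$, it is a $5'$-group.

By Lemma 10, some $V_{i,5}^O$ contains $\chi_3$ or $\chi_3'$. Since $\sqrt5\notin\mathbb Q_5$, it contains both. Its dimension is therefore at least 6, so $V_i\not\subset V_0$. Hence $\chi_3$ occurs in some $\operatorname{Ind}_{A_4}^{A_5}\theta$ with $\dim\theta\le2$. But the restriction of $\chi_3$ to $A_4$ is irreducible of degree 3, which contradicts Frobenius reciprocity. ∎

## Proof of Theorem 1

Suppose the theorem is false. Lemma 7 gives a group $S$ with $h(S)\le14$. By Lemma 8 we are in case (b), so $a+b\le14$.

If $a=4$, then $G\cong A_5$ by (F2), $\Lambda_{\mathbb Q}=\chi_4$, and $m\le10$. The possible orbit lengths are $5,6,10$.

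If $a\ge5$, then $m\le9$. By Lemma 9 and (F4), $G$ is 2-transitive on $\mathcal W$, and $\Lambda_{\mathbb Q}$ is a multiple of an irreducible character of degree $m-1$. Thus $2m-1\le14$, that is, $m\le7$.

This leaves four cases. In Cases 2–4 there is a single orbit, with self-normalizing stabilizers, and $b<2m$. So the non-trivial weights are rational and have multiplicity one. Also $\dim V_0\le3$ in these cases, so $E$ acts trivially on $V_0$. Hence $W$ acts on $V$ by diagonal matrices with entries $\pm1$, and is a 2-group.

**Case 1.** *$G\cong A_5$ and all orbits have length 5.* Here $b\le10$ and $\dim V_0\le5$, contrary to Lemma 11.

**Case 2.** *$G\cong A_5$ and $\mathcal W$ is one orbit of length 6.* The permutation character is $1+\chi_5$. So $\Lambda_{\mathbb Q}=\chi_5$, $b\le9$ and $\dim V_0\le3$.

Lemma 10 applies with $p=3$, and some $V_{i,3}^O$ contains $\chi_4$. By dimension, $V_i\not\subset V_0$. So $\chi_4$ occurs in $\operatorname{Ind}_{D_{10}}^{A_5}\theta$ for a linear character $\theta$. But the restriction of $\chi_4$ to $D_{10}$ is the sum of the two irreducible characters of degree 2, a contradiction.

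**Case 3.** *$G\cong PSL_2(7)$ and $\mathcal W$ is one orbit of length 7.* Here $\Lambda_{\mathbb Q}=\chi_6$, $b\le8$ and $\dim V_0\le1$. So every $V_i$ has dimension at most 7. Lemma 10 with $p=7$ requires some $V_{i,7}^O$ to contain $\chi_8$, which is impossible.

**Case 4.** *$G\cong A_5$ and $\mathcal W$ is one orbit of length 10.* Here $\Lambda_{\mathbb Q}=\chi_4$, and $V=V_1$ is a sum of ten rational weight lines permuted transitively. Thus $\mathbb Q_p\otimes V$ is an irreducible $E$-module for every $p$.

Whenever Lemma 10 applies, $V_{1,p}^O$ is a non-zero $E$-submodule of $V_{1,p}$. It is therefore isomorphic to $\mathbb Q_p\otimes V$. So $E$ acts on $\mathbb Q_p\otimes V$ through $\widehat E/O$, and the complement $G$ acts with one of the characters
$$\operatorname{Ind}_{\mathrm{Sym}_3}^{A_5}1=1+\chi_4+\chi_5,\qquad \operatorname{Ind}_{\mathrm{Sym}_3}^{A_5}\operatorname{sgn}=\chi_3+\chi_3'+\chi_4. \tag{1}$$

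Lemma 10 applies with $p=5$. Since $\sigma_5(A_5)=\chi_3+\chi_3'$, the second character in (1) occurs at $p=5$. Moreover $W\le O$ acts trivially on $V$, so $W=1$.

Lemma 10 now applies with $p=2$ as well. Since $\sigma_2(A_5)=\chi_5$, the first character in (1) occurs at $p=2$.

The character $\chi_4$ has 2-defect zero, so $\mathbb Z_2\otimes\Lambda$ is projective. For a subgroup $P\le G$ of order 2 we therefore have
$$H^2(P,\Lambda)=0,\qquad H^1(P,\mathbb Z_2\otimes\Lambda)=0,\qquad H^1(P,\mathbb Z_5\otimes\Lambda)=0,$$
the last because the orders are coprime. The first equality gives an involution $\tau\in E$ lifting the generator of $P$. The other two show that, for both $p=2$ and $p=5$, the image of $\tau$ in $(\mathbb Z_p\otimes\Lambda)\rtimes G$ is conjugate to an involution of $G$.

The trace of $\tau$ on $V$ can thus be computed from either character in (1). The first gives $2$ and the second gives $-2$. This contradiction completes the proof. ∎

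*Proof of Corollary 1.* An elementary amenable group of finite cohomological dimension is torsion-free, and its Hirsch length is at most its cohomological dimension [11]. It is virtually solvable by [13]. So Theorem 1 applies. An infra-solvmanifold is closed and aspherical with virtually polycyclic fundamental group, which gives the second statement. ∎

## Proof of Theorem 2

By Theorem 1, the given group has the least possible Hirsch length, so Lemma 7 applies. The perfect subgroup $S$ has the same Hirsch length, and hence finite index. In case (a) it is virtually nilpotent. It remains to exclude case (b), where $a+b=15$.

The groups $D_i$ are now finitely generated, so the values of the weights are algebraic units. A rational weight then takes only the values $\pm1$, and is trivial. Hence the Galois group fixes no element of $\mathcal W$.

If $m\le9$, then $G$ is primitive on $\mathcal W$ by Lemma 9, and all weights are rational. So $m\ge10$. It follows that $a\le5$, that $G\cong A_5$ by (F2), and that $m\le b\le11$.

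The orbit lengths are among $5,6,10$. Each orbit must be moved to a different orbit by some Galois automorphism. Thus $\mathcal W$ consists of two orbits of length 5, with $\dim V/V_0=10$ and $\dim V_0\le1$. This contradicts Lemma 11. ∎

For the examples, let $G=A_5$. Recall that an extension with torsion-free abelian kernel is torsion-free exactly when its class has non-zero restriction to every subgroup of prime order in the quotient.

**Lemma 12.** *There are $\mathbb ZG$-lattices $L_2,L_3,L_5$, with characters $\chi_5$, $\chi_4$ and $\chi_3+\chi_3'$, and classes $\alpha_p\in H^2(G,L_p)$ such that $\alpha_p$ has non-zero restriction to every subgroup of order $p$.*

*Proof.* These characters are afforded by rational representations, the last by $\bigwedge^2\chi_4$. By Lemma 2 we can choose $L_p$ with $\mathbb Z_p\otimes L_p\cong\Omega_p(G)$. The $p$-primary part of $H^2(G,L_p)$ is $H^2(G,\Omega_p(G))$, and we take the class from Lemma 1, part 4. ∎

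## Proof of Theorem 3

Let $\Gamma$ be the extension with kernel $L=L_2\oplus L_3$, quotient $G$ and class $(\alpha_2,\alpha_3)$. Then $h(\Gamma)=9$, and every non-trivial element of finite order in $\Gamma$ has order 5. We also write $\alpha_5$ for its inflation to $\Gamma$. The extension $\Gamma_0$ of $\Gamma$ with kernel $L_5$ and class $\alpha_5$ is a Bieberbach group of dimension 15 with holonomy $A_5$.

All three groups constructed below are virtually solvable and have $A_5$ as a section.

1) Restriction to $L$ gives
$$\mathbb Q\otimes H^2(\Gamma,L_5)\cong\operatorname{Hom}_G\bigl(\textstyle\bigwedge^2L,\ \mathbb Q\otimes L_5\bigr).$$
This is non-zero because $\bigwedge^2\chi_4=\chi_3+\chi_3'$. Choose $\beta\in H^2(\Gamma,L_5)$ of infinite order, and let $S_1$ be the extension with class $\alpha_5+5\beta$.

On subgroups of order 5 this class agrees with $\alpha_5$, so $S_1$ is torsion-free. The preimage of $L$ is a central extension with non-zero commutator form. It is therefore a torsion-free nilpotent group of class 2 and Hirsch length 15, and it has finite index in $S_1$. Such a group is not virtually abelian.

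2) Let $H=\mathbb F_5\rtimes\{\pm1\}\cong D_{10}$ be a subgroup of $G$, and let $\Gamma_H$ be its preimage in $\Gamma$. The restriction of $\chi_5$ to $H$ contains the trivial character, so there is a non-zero homomorphism $\varphi:\Gamma_H\to\mathbb Z$. Let $\varepsilon:\Gamma_H\to\{\pm1\}$ be the sign character of $H$. Make $R=\mathbb Z[1/11]$ a $\Gamma_H$-module by
$$g\cdot x=\varepsilon(g)\,11^{\varphi(g)}x.$$

Then $\Gamma_H$ acts on $R/5R=\mathbb F_5$ through $\varepsilon$. The map $(c,\pm1)\mapsto c$ on $H$ inflates to a 1-cocycle $\Gamma_H\to R/5R$. Let $\beta\in H^2(\Gamma_H,R)$ be its image under the connecting map of
$$0\to R\xrightarrow{\,5\,}R\to R/5R\to0.$$
A subgroup $P\le\Gamma_H$ of order 5 acts trivially on $R$, and the cocycle restricts to a non-zero homomorphism on $P$. Since $H^1(P,R)=0$, the restriction of $\beta$ to $P$ is non-zero.

Let $D\cong R^6$ be the $\Gamma$-module coinduced from $R$. Let $\alpha\in H^2(\Gamma,D)$ correspond to $\beta$ under Shapiro's lemma, and let $S_2$ be the extension with class $\alpha$. Every subgroup of order 5 in $\Gamma$ is conjugate to some $P\le\Gamma_H$. The evaluation map $D\to R$ sends $\alpha|_P$ to $\beta|_P\ne0$. So $S_2$ is torsion-free, and $h(S_2)=9+6=15$.

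The $\Gamma$-module $D$ is cyclic, so $S_2$ is finitely generated. Its subgroup $D$ is not finitely generated, so $S_2$ is not virtually nilpotent.

3) The ring $\operatorname{End}_G(L_5)$ is an order in $\mathbb Q(\sqrt5)$, so it has a unit $\eta$ of infinite order. Replacing $\eta$ by a power, we may assume that it acts trivially on the finite group $H^2(G,L_5)$. Then $\mathrm{id}_L\oplus\eta$ extends to an automorphism of $\Gamma_0$.

The corresponding semidirect product $S_3=\Gamma_0\rtimes\mathbb Z$ is torsion-free and virtually polycyclic, with $h(S_3)=16$. It is not virtually nilpotent, since the eigenvalues of $\eta$ are not roots of unity. ∎

## References

1. R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.
2. V. A. Bovdi, P. M. Gudivok, V. P. Rudko, Torsion-free groups with indecomposable holonomy group. I, *J. Group Theory* 5 (2002), 75–96.
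3. H. Brown, R. Bülow, J. Neubüser, H. Wondratschek, H. Zassenhaus, *Crystallographic groups of four-dimensional space*, Wiley, 1978.
4. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of finite groups*, Oxford University Press, 1985.
5. C. W. Curtis, I. Reiner, *Methods of representation theory*, Vols. I and II, Wiley, 1981 and 1987 (general reference for lattices and blocks).
6. J. D. Dixon, B. Mortimer, *Permutation groups*, Springer, 1996.
7. M. D. Fried, Introduction to modular towers, *Contemp. Math.* 186 (1995), 111–171.
8. W. Gaschütz, Über modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden, *Math. Z.* 60 (1954), 274–286.
9. J. A. Green, Walking around the Brauer tree, *J. Austral. Math. Soc.* 17 (1974), 197–213.
10. H. Hiller, Z. Marciniak, C.-H. Sah, A. Szczepański, Holonomy of flat manifolds with $b_1=0$, II, *Quart. J. Math. Oxford* 38 (1987), 213–220.
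11. J. A. Hillman, Elementary amenable groups and 4-manifolds with Euler characteristic 0, *J. Austral. Math. Soc. Ser. A* 50 (1991), 160–170.
12. J. A. Hillman, Non-solvable torsion free virtually solvable groups, arXiv:2302.09513.
13. J. A. Hillman, P. A. Linnell, Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable, *J. Austral. Math. Soc. Ser. A* 52 (1992), 237–241.
14. G. Hiss, A. Szczepański, On torsion free crystallographic groups, *J. Pure Appl. Algebra* 74 (1991), 39–56.
15. C. Jansen, K. Lux, R. Parker, R. Wilson, *An atlas of Brauer characters*, Oxford University Press, 1995.
16. J. C. Lennox, D. J. S. Robinson, *The theory of infinite soluble groups*, Oxford University Press, 2004.
17. K. Lorensen, Cohomology and profinite topologies for solvable groups of finite rank, arXiv:1103.1610.
18. R. Lutowski, A. Szczepański, Minimal non-solvable Bieberbach groups, arXiv:2302.11368.
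19. W. Plesken, Minimal dimensions for flat manifolds with prescribed holonomy, *Math. Ann.* 284 (1989), 477–486.
20. J.-P. Serre, *Galois cohomology*, Springer, 1997.
21. J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, *Bull. Amer. Math. Soc.* 74 (1968), 383–437.
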